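\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\ov}{\overline}

\begin{document}
\title{A short proof of the $3$-local characterization of $\Co_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Parker and Rowley which
recognizes $\Co_2$ from the centralizer of a $3$-central element. The
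proof uses neither Goldschmidt's theorem on strongly closed abelian
$2$-subgroups nor any analysis of the spin module for $\Sp_6(2)$.
\end{abstract}

\maketitle

\section{Introduction}

Several sporadic simple groups turn up as exceptional configurations
when groups are studied through their $3$-local subgroups, and each
then has to be recognized from very little information. For $\Co_2$
this was done by Parker and Rowley \cite{PR}, in order to settle the
last case left open in their work \cite{WeakBN} on weak $BN$-pairs.
The purpose of this paper is to give a shorter and more elementary
proof of their result.

\begin{theorem}[Parker and Rowley]\label{main}
Let $S$ be a Sylow $3$-subgroup of a finite group $G$, and put
$Z=Z(S)$ and $C=C_G(Z)$. Suppose that
\begin{enumerate}
\item $O_3(C)$ and $O_2(C/O_3(C))$ are extraspecial, of orders $3^5$
and $2^5$ respectively, and $C/O_{3,2}(C)\cong\Alt(5)$; and
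\item $S$ contains a $G$-conjugate of $Z$ other than $Z$.
\end{enumerate}
Then $G\cong\Co_2$.
\end{theorem}

As in \cite{PR}, nothing is assumed about the types of the two
extraspecial groups or about the splitting of the extensions.

Theorems of the same kind are known for $\mathrm{McL}$
\cite{PRMcL,PSMcL}, for $\mathrm{PSU}_6(2)$ \cite{P,PSU} and for
$\mathrm F_4(2)$ \cite{PSF}. Oliver \cite[Theorem 6.3]{Oliver} has
deduced further characterizations of $\Co_2$ and its relatives by
combining such theorems with a classification of fusion systems. The
proof of Theorem~\ref{main} in \cite{PR} applies a theorem of Prince
twice to produce an involution $t$ and a subgroup
$R\cong 2^{1+8}_+$ of $K=C_G(t)$ with $N_K(R)/R$ known. It then shows
that $R$ is normal in $K$, and finishes with a theorem of F.~Smith.
The normality of $R$ rests on a detailed study of the spin module for
$\Sp_6(2)$ and on Goldschmidt's classification of groups with a
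strongly closed abelian $2$-subgroup \cite{Gold}. The later papers
\cite{PSU,PSF} also appeal to Goldschmidt's theorem at the
corresponding point.

We keep the outline of \cite{PR}, including the theorems of Prince and
Smith, and simplify the argument in two ways. The main change is in
the proof that $R$ is normal. By working with the elements of order
$4$ in $R$, rather than just with the module $R/\langle t\rangle$, we
obtain strong closure almost at once. Dihedral subgroups and transfer
then take the place of Goldschmidt's theorem. The second change is to
split $C$ over $O_3(C)$ at the outset. The two centralizers required
for Prince's theorem can then be written down, and what we need to
know about the Thompson subgroup $J$ of $S$ follows by counting. In
particular we do not construct a quadratic form on $J$, and we do not
determine $N_G(J)$ or $N_G(Z)$.

Section~2 lists the results that we quote. Section~3 contains two
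general lemmas on extraspecial $2$-subgroups. The device used in
Lemma~\ref{dihedral}, of examining dihedral groups modulo a maximal
intersection, is in the tradition of Suzuki \cite{Suzuki}, Bender
\cite{Bender} and Goldschmidt \cite{Gold}. Section~4 describes $C$ and
the conjugates of $Z$ in $J$, Section~5 identifies the centralizer of
a subgroup $B$ of order $3$, and Section~6 determines $K$. Besides the
outline, we owe to \cite{PR} the rank argument in
Lemma~\ref{split}, the use of $|\GL_4(3)|$ in Lemma~\ref{ten},
Lemma~\ref{signalJ}, the construction of $R$ and the strategy of
Lemmas~\ref{signalK}--\ref{unique}, the Sylow argument that opens the
proof of Lemma~\ref{strong}, and the idea by which
$K/R\cong\Aut(\SU_4(2))$ is finally excluded. All of these are proved
here; no lemma of \cite{PR} is assumed.

All groups are finite, and notation is as in \cite{Asch,Atlas,KS}. We
write $\Q(8)$ for the quaternion group of order $8$. Subgroups of
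orders $3$, $9$ and $27$ in an elementary abelian $3$-group are called
\emph{points}, \emph{lines} and \emph{planes}.

\section{Preliminary Results}

We quote two identification theorems, both in the form in which they
are used in \cite{PR}.

\begin{theorem}[F. Smith \cite{Smith}]\label{Smith}
Let $K$ be the centralizer of an involution in a group $X$ with
$Z(X)=O_{2'}(X)=1$. Assume that $O_2(K)$ is non-abelian of order
$2^9$, that $K/O_2(K)\cong\Sp_6(2)$, and that each element of order
$5$ in $K$ is fixed-point-free on $O_2(K)/Z(O_2(K))$. Then
$X\cong\Co_2$.
\end{theorem}

\begin{theorem}[A. Prince {\cite[Theorem 2]{Prince}}]\label{Prince}
Let $d$ be an element of order $3$ in a group $X$. Assume that
$C_X(d)$ is isomorphic to the centralizer in $\PSp_4(3)$ of a
$3$-central element of order $3$, and that $d$ is conjugate to
$d^{-1}$. Assume also that the elementary abelian subgroup of order
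$27$ in a Sylow $3$-subgroup of $C_X(d)$ normalizes no non-trivial
$3'$-subgroup of $X$. Then $|X:C_X(d)|=2$, or $X\cong\Aut(\SU_4(2))$,
or $X\cong\Sp_6(2)$.
\end{theorem}

In the first of these cases $\langle d\rangle$ is normal in $X$. The
centralizer in $\PSp_4(3)$ is a semidirect product
$3^{1+2}_+{:}\SL_2(3)$ in which $\SL_2(3)$ acts faithfully on the
Frattini quotient of $3^{1+2}_+$. There is only one such group.
Indeed, the automorphisms of $3^{1+2}_+$ that are trivial on its
centre form a group $3^2{:}\SL_2(3)$, in which the complements to
$3^2$ are the centralizers of involutions and so are conjugate.

We use coprime action freely, together with the following textbook
results (see \cite{Asch,KS}). Here $P\in\Syl_p(X)$.
\begin{itemize}
\item \emph{Gasch\"utz's theorem.} A central $p$-subgroup of $X$ with
a complement in $P$ is a direct factor of $X$.
\item \emph{Burnside's fusion lemma.} If $A$ is the only abelian
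subgroup of its order in $P$, then $N_X(A)$ controls $X$-fusion in
$A$.
\item \emph{Burnside's transfer theorem.} If $P\le Z(N_X(P))$, then
$X$ has a normal $p$-complement.
\item \emph{Thompson's transfer lemma.} If $p=2$ and $|P:P_0|=2$, then
every involution of $O^2(X)$ has an $X$-conjugate in $P_0$.
\end{itemize}

\begin{lemma}\label{facts}
Let $X\cong\Aut(\SU_4(2))$ or $\Sp_6(2)$, and let $F\le X$ be
elementary abelian of order $27$. Then the orbits of $N_X(F)$ on the
points of $F$ have lengths $3$, $4$ and $6$. Call an element of $X$
\emph{small} if it is conjugate to a generator of a point in the orbit
of length $3$. The following hold.
\begin{enumerate}
\item $X$ has a subgroup $\Alt(5)$ whose elements of order $3$ are
small.
\item Every involution of $X$ centralizes an element of order $3$. Any
two involutions which invert no small element are conjugate.
\item In $\Sp_6(2)$ every small element centralizes an element of
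order $5$, whereas $\Aut(\SU_4(2))$ has no element of order $15$.
\item If $X\cong\Aut(\SU_4(2))$, then some involution of $X$
centralizes both a line of $F$ and an element of order $5$.
\item Let $X\cong\Aut(\SU_4(2))$, and let $D$ be the centralizer of an
involution of $X'$. If $9$ divides $|D|$, then
$O_2(D)\cong2^{1+4}_+$, $C_D(O_2(D))\le O_2(D)$ and
$D/O_2(D)\cong\Sym(3)\times\Sym(3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $\Aut(\SU_4(2))$ as $\mathrm O_6^-(2)\le\Sp_6(2)$. It is the Weyl
group of type $\mathrm E_6$, the reflections acting as transvections.
The stabilizer in $X$ of a decomposition of the natural module into
three orthogonal anisotropic $2$-spaces is $\Sym(3)\wr\Sym(3)$. This
contains a Sylow $3$-subgroup $3\wr3$ of $X$, so we may suppose that
$F\le\Sym(3)^3$, and then the stabilizer is $N_X(F)$. The three orbits
consist of the points supported on one, three and two factors. Thus
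the small elements are the products of two non-commuting
transvections, and a Weyl subgroup of type $\mathrm A_4$ gives (i).

By \cite[pp.~26, 46]{Atlas}, $X$ has four classes of involutions.
Their centralizers have orders $1440$, $1152$, $192$, $96$ in
$\mathrm O_6^-(2)$ and $23040$, $4608$, $1536$, $384$ in $\Sp_6(2)$.
The involutions $(r,1,1)$, $(r,r,1)$ and $(r,r,r)$ of $\Sym(3)^3$
invert a small element, and their commutator spaces have different
dimensions. This gives (ii). In $\mathrm O_6^-(2)$ the transvection
$(r,1,1)$ lies outside $X'$ and has centralizer $2\times\Sym(6)$,
which gives (iv). So $D$ in (v) is the centralizer of order $1152$.
This is the Weyl group of type $\mathrm F_4$, which has the stated
structure. Finally, (iii) follows from the subgroup
$\Sp_2(2)\times\Sp_4(2)$ and from \cite{Atlas}.
\end{proof}

\section{An extraspecial $2$-subgroup}

In this section $K$ is any group, $R$ is an extraspecial $2$-subgroup
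of $K$ with $Z(R)\le Z(K)$, and $H=N_K(R)$. We say that $R$ is
\emph{strongly closed} if $R^g\cap H\le R$ for all $g\in K$.

\begin{lemma}\label{four}
Suppose that $R$ is generated by elements of order $4$. Suppose also
that, for each $g\in K$, every element of $(R^g\cap H)\setminus R$ is
an involution which centralizes an element of order $4$ in $R$. Then
$R$ is strongly closed, and every $2$-subgroup of $K$ containing $R$
lies in $H$.
\end{lemma}

\begin{proof}
By hypothesis, the elements of order $4$ in $R^g\cap H$ lie in $R$.
Conjugating, those in $R\cap H^g$ lie in $R^g$. In particular $R$ is
the only conjugate of $R$ in $H$. So if $P\ge R$ is a $2$-group, then
$N_P(P\cap H)\le H$, and hence $P\le H$.

Suppose that $y\in(R^g\cap H)\setminus R$, and let $x\in C_R(y)$ have
order $4$. Both $x$ and $R^g$ normalize $\langle y\rangle Z(R)$. By
Sylow's theorem in the normalizer of this subgroup, we may change $g$
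so that $\langle x,R^g\rangle$ is a $2$-group, while keeping
$y\in R^g$. Then $x\in H^g$, so $x\in R^g$. Now $xy$ is an element of
order $4$ in $R^g\cap H$. Hence $xy\in R$ and $y\in R$, a
contradiction.
\end{proof}

\begin{lemma}\label{dihedral}
Suppose that $R$ is strongly closed and $H\ne K$. Then either
\begin{enumerate}
\item an element of order $3$ in $H$ centralizes a subgroup of index
$4$ in $R$; or
\item an element of odd order in $K\setminus H$ centralizes $C_R(w)$
for some $w\in R\setminus Z(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $g\in K\setminus H$ with $W=R\cap R^g$ of maximal order, and
put $X=\langle R,R^g\rangle$. Then $[W,X]\le Z(R)\le W$. So $W$ is
normal in $X$, and elements of odd order in $X$ centralize $W$. If
$k\in X$ conjugates an element of $R\setminus W$ into $R$, then
$R\cap R^k>W$, and so $k\in H$.

Let $x\in R\setminus W$ and $y\in R^g\setminus W$, so that $xW$ and
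$yW$ are distinct involutions. Suppose that $\langle xyW\rangle$
contains an involution $zW$. Then $z$ centralizes $xW$, so $z\in H$.
Also $xzW$ is conjugate to $xW$ or to $yW$ in the dihedral group
$\langle xW,yW\rangle$, so $xz$ lies in a conjugate of $R$. Strong
closure gives $xz\in R$, and hence $z\in R$. By symmetry $z\in R^g$,
which is absurd. Thus $xyW$ has odd order, and $xW$ is conjugate to
$yW$ by an element $k\in X$ of odd order. Letting $x$ vary, we deduce
that $X\cap H$ is transitive on the non-trivial elements of $R/W$.

Assume first that $Z(W)=Z(R)$. Then $R=WC_R(W)$, the group $C_R(W)$ is
extraspecial, and $X\cap H$ is transitive on the non-trivial elements
of $C_R(W)/Z(R)$. So all non-central elements of $C_R(W)$ have the
same order, whence $C_R(W)\cong\Q(8)$. Therefore $|R:W|=4$ and $3$
divides $|X\cap H|$, and (i) holds.

Otherwise choose $w\in Z(W)\setminus Z(R)$. Then $C_R(w)/W$ is a
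proper $(X\cap H)$-invariant subgroup of $R/W$, so $W=C_R(w)$ has
index $2$ in $R$. Hence $R^k=W\langle y\rangle=R^g$, and (ii) holds.
\end{proof}

\section{The $3$-local structure}

From now on $G$, $S$, $Z$ and $C$ are as in Theorem~\ref{main}, and
$Q=O_3(C)$. Since $S\le C$, we have $|S|=3^6$. Since $Z$ is a central
$3$-subgroup of $C$, we have $Z=Z(Q)$. Commutation makes $V=Q/Z$ a
$4$-dimensional symplectic space over $\GF(3)$, and $C$ preserves the
form.

\begin{lemma}\label{split}
$Q$ has exponent $3$, and has a complement $L$ in $C$ with the
following properties.
\begin{enumerate}
\item $L$ acts faithfully on $V$, and the central involution $u$ of
$O_2(L)$ acts as $-1$.
\item $O_2(L)\cong2^{1+4}_-$ and $C_L(O_2(L))=\langle u\rangle$.
\item An element of $L$ which fixes $qZ\in V$ centralizes $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X=C/Q$ and $P=O_2(X)$. The kernel of $X$ on $V$ is
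$N=C_C(Q)Q/Q$. If $3$ divides $|N|$, then $S=QC_S(Q)$, and the group
$C_S(Q)$ of order $9$ is central in $S$, which is false. So $N\le P$.

Suppose that $N\ne1$, so that $Z(P)\le N$. If $X$ acts non-trivially
on $P/Z(P)$, then an element of order $5$ acts irreducibly, and
$N=Z(P)$ or $P$. If $X$ acts trivially, then $X=PC_X(P)$ and
$X/Z(P)\cong2^4\times\Alt(5)$. In every case $X/N$ contains $2^4$ or
$\Alt(5)$. Adjoining $-1$, we obtain an elementary abelian subgroup of
order $8$ in $\Sp(V)$. This is impossible, as its common eigenspaces
are non-degenerate and so number at most two. Thus $N=1$.

The irreducible representations of $P$ that are faithful on $Z(P)$
have degree $4$, so $P$ is absolutely irreducible on $V$. Hence
$C_X(P)=Z(P)=\langle-1\rangle$. So $\Out(P)$ contains $\Alt(5)$, and
$P\cong2^{1+4}_-$. Cubing induces a $P$-invariant homomorphism
$V\to Z$, which must be trivial. So $Q$ has exponent $3$.

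Let $u\in C$ be an involution acting as $-1$. Then $C=QC_C(u)$ and
$C_Q(u)=Z$. Let $D\in\Syl_3(C_C(u))$, so that $|D|=9$. Elements of
order $3$ are inverted in $\Alt(5)$, so by the Frattini argument some
$2$-element $a$ of $C_C(u)$ normalizes $D$ and inverts $D/Z$. Then
$D=Z\times[D,a]$, and Gasch\"utz's theorem gives $C_C(u)=Z\times L$
for some $L$. This is the required complement. Each coset of $Z$ in
$Q$ contains exactly one element inverted by $u$, and (iii) follows.
\end{proof}

We regard $L$ as a subgroup of $\Sp(V)$. The group $O_2(L)$ has ten
non-central involutions. They form five classes $\{s,us\}$ of
$O_2(L)$, and members of different classes have commutator $u$. By
Lemma~\ref{split}(ii), $L$ induces $\Alt(5)$ on these five classes.
Fix one of the ten involutions and call it $t$. Its eigenspaces $V_+$
and $V_-$ are non-degenerate of dimension $2$. Let
$Q_\pm\cong3^{1+2}_+$ be their preimages in $Q$, so that
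$Q_+=C_Q(t)$.

The group $C_L(t)$ has order $1920/10=192$, and so has index $3$ in
$\Sp(V_+)\times\Sp(V_-)$. Therefore
$$C_L(t)=(R_+\times R_-)\langle\sigma\rangle,$$
where $R_\pm=O_2(\Sp(V_\pm))\cong\Q(8)$ and $\sigma$ has order $3$.
Here $Z(R_-)=\langle t\rangle$ and $Z(R_+)=\langle ut\rangle$.
Replacing $S$ by a $C$-conjugate, we take $S=Q\langle\sigma\rangle$.

\begin{lemma}\label{sigma}
The element $\sigma$ induces a transvection on each of $V_+$ and
$V_-$. So $[V,\sigma]=C_V(\sigma)$ is a totally isotropic $2$-space.
Moreover $(v,[v,\sigma])\ne0$ for all $v\in V\setminus C_V(\sigma)$.
\end{lemma}

\begin{proof}
As $\sigma$ fixes two of the five classes, it centralizes an
involution $s\in O_2(L)$ with $t^s=ut$. This $s$ interchanges $V_+$
and $V_-$, so $\sigma$ is non-trivial on both. Take a basis $e_+,f_+$
of $V_+$ with $[e_+,\sigma]=f_+$, and apply $s$ to obtain a basis
$e_-,f_-$ of $V_-$. If $v\in\alpha e_++\beta e_-+C_V(\sigma)$, then
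$(v,[v,\sigma])=(\alpha^2+\beta^2)(e_+,f_+)$. Over $\GF(3)$ this
vanishes only when $\alpha=\beta=0$.
\end{proof}

Let $b$ be the element of the coset $f_-$ which is inverted by $u$,
and put
$$B=\langle b\rangle,\qquad Y=Q_+R_+\langle\sigma\rangle.$$
By Lemma~\ref{split}(iii), $R_+\langle\sigma\rangle$ centralizes $b$.
In particular $t$ inverts $b$. As $R_+\langle\sigma\rangle$ acts
faithfully on $V_+$ as $\SL_2(3)$, the group $Y$ is isomorphic to the
centralizer in Theorem~\ref{Prince}, and it is transitive on
$Q_+\setminus Z$.

\begin{lemma}\label{inC}
\begin{enumerate}
\item $C$ is transitive on $Q\setminus Z$, and $C_C(B)=B\times Y$.
\item $C_C(t)=R_-{:}Y$. The subgroup $R_-=O_2(C_C(t))$ is centralized
by $Q_+$ and by every involution of $C_C(t)$.
\item Every involution of $C$ is $C$-conjugate to $u$ or to $t$, and
$|C_C(u)|_3=9$ while $|C_C(t)|_3=81$.
\end{enumerate}
\end{lemma}

\begin{proof}
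Any two of the ten involutions generate a subgroup containing $u$, so
their fixed spaces meet trivially. These ten spaces therefore
partition the $80$ non-zero vectors of $V$. As $R_+$ is transitive on
$V_+^\#$, it follows that $L$ is transitive on $V^\#$ and that $C$ is
transitive on $Q\setminus Z$. Comparing orders gives
$C_L(f_-)=R_+\langle\sigma\rangle$ and $C_C(b)=B\times Y$.

We have $C_C(t)=Q_+C_L(t)$, and $[Q_+,R_-]=1$ by
Lemma~\ref{split}(iii). The involutions of the Sylow $2$-subgroup
$R_+\times R_-$ are central in it. This gives (ii).

Every involution of $C$ is conjugate into $L$. An involution of $L$
other than $u$ fixes a non-zero vector. So it is conjugate to the only
involution $ut$ of $C_L(f_-)$, and hence to $t$. Since
$C_C(u)=Z\times L$, we have (iii).
\end{proof}

Put $J=C_Q(\sigma)\times\langle\sigma\rangle$ and $M=N_G(J)$. By
Lemmas~\ref{split} and \ref{sigma}, $J\cap Q$ is the preimage of
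$[V,\sigma]$ and is a maximal abelian subgroup of $Q$. So $J$ is
elementary abelian of order $3^4$ and is normal in $S=QJ$.

\begin{lemma}\label{J}
\begin{enumerate}
\item If $x\in S\setminus J$, then $C_J(x)$ is a line of $J\cap Q$,
and $[J,x,x]=Z$.
\item All elements of order $3$ in $S$ lie in $J\cup Q$.
\item $M$ controls $G$-fusion in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q\in Q\setminus J$ and $j\in J\setminus Q$, and put $v=qZ$. Then
$[j,q]Z=\pm[v,\sigma]$, so $[j,q,q]$ generates $Z$ by
Lemma~\ref{sigma}. Also $[J\cap Q,q]=Z$. As each $x\in S\setminus J$
acts on $J$ like some such $q$, we have (i). Since
$(qj)^3=j^{q^2}j^qj=[j,q,q]\ne1$, we have (ii). If $A\ne J$ is an
abelian subgroup of order $3^4$ in $S$, then (i) forces $|A\cap J|=9$
and $S=AJ$. But then $A\cap J\le Z(S)$, which is false. So (iii)
follows from Burnside's fusion lemma.
\end{proof}

Let $\Omega=Z^M$ be the set of $G$-conjugates of $Z$ in $J$.

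\begin{lemma}\label{ten}
$|\Omega|=10$, and $S/J$ acts regularly on $\Omega\setminus\{Z\}$. The
only $G$-conjugate of $Z$ in $Q$ is $Z$.
\end{lemma}

\begin{proof}
The group $N_M(Z)$ normalizes $QJ=S$, so $S$ is its only Sylow
$3$-subgroup. Hence, if $x\in S\setminus J$ normalizes $Z^m$ with
$m\in M$, then $x\in S^m\setminus J$, and $Z^m=[J,x,x]=Z$. So $S/J$ is
semiregular on $\Omega\setminus\{Z\}$. Each point of $J\cap Q$ is
centralized by an element of $Q\setminus J$, so $Z$ is the only member
of $\Omega$ in $Q$. The last assertion now follows from
Lemma~\ref{inC}(i).

By Lemma~\ref{J}(ii), the second conjugate of $Z$ which $S$ is assumed
to contain lies in $J$. As $J$ has $27$ points outside $Q$, we get
$|\Omega|\in\{10,19,28\}$. But $|\Omega|$ divides
$|\GL_4(3)|=2^9\cdot3^6\cdot5\cdot13$.
\end{proof}

A line of $J$ is a \emph{tangent} if it contains exactly one member of
$\Omega$, and a \emph{secant} if it contains exactly two.

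\begin{lemma}\label{geometry}
\begin{enumerate}
\item A line through $Z$ is a tangent if it lies in $Q$. Otherwise it
is a secant, and is conjugate to $Z\langle\sigma\rangle$.
\item $\langle\sigma\rangle\in\Omega$, and $Z$ is inverted both in
$C_G(B)$ and in $C_G(t)$.
\item Each plane through $Z$ other than $J\cap Q$ contains exactly
four members of $\Omega$. Every plane of $J$ contains a member of
$\Omega$.
\item If an involution $s$ centralizes a plane of $J$ containing
$Z^*\in\Omega$, then the pair $(Z^*,s)$ is $G$-conjugate to $(Z,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $[V,\sigma]=(J\cap Q)/Z$, the nine lines through $Z$ not
contained in $Q$ are permuted transitively by $Q$. So the nine points
of $\Omega\setminus\{Z\}$ lie one on each, and (i) holds.

An element of $L$ inverting $\sigma$ lies in $M$, and the only points
of $Z\langle\sigma\rangle$ that it fixes are $Z$ and
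$\langle\sigma\rangle$. Hence $\langle\sigma\rangle\in\Omega$, and so
$Z$ too is inverted in $G$. By Lemma~\ref{inC}, the classes $b^C$ and
$t^C$ are invariant under $N_G(Z)$. The Frattini argument now gives
(ii).

A plane through $Z$ other than $J\cap Q$ contains four lines through
$Z$, just one of which lies in $Q$. So it contains four members of
$\Omega$. Thus each member of $\Omega$ lies in one plane meeting
$\Omega$ once and in twelve planes meeting $\Omega$ four times. The
number of planes meeting $\Omega$ is therefore $10+10\cdot12/4=40$,
which is all of them. This is (iii).

For (iv), conjugate $Z^*$ to $Z$. Then $27$ divides $|C_C(s)|$, and
Lemma~\ref{inC}(iii) applies.
\end{proof}

Put $J_0=C_J(t)=(J\cap Q_+)\langle\sigma\rangle$, so that
$J=B\times J_0$. The plane $J_0$ contains four members of $\Omega$,
say $Z_1=Z$, $Z_2=\langle\sigma\rangle$, $Z_3$ and $Z_4$. Write
$Q_i=O_3(C_G(Z_i))$.

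\section{The centralizer of $B$}

This section contains the first application of Prince's theorem.

\begin{lemma}\label{signalJ}
$J$ normalizes no non-trivial $3'$-subgroup of $G$.
\end{lemma}

\begin{proof}
A $J$-invariant $3'$-subgroup $U$ is generated by the centralizers in
$U$ of the planes of $J$. By Lemma~\ref{geometry}(iii), we may
therefore assume that $U\le C$. Then $[U,J\cap Q]\le U\cap Q=1$. So
$U$ centralizes $C_V(\sigma)$ and its dual $V/C_V(\sigma)$. Hence $U$
centralizes $V$, and $U=1$.
\end{proof}

\begin{lemma}\label{secants}
Exactly three secants pass through $B$, and $B\le Q_i$ for
$1\le i\le4$.
\end{lemma}

\begin{proof}
The involution $t$ fixes every line through $B$, and $B$ is the only
point outside $J_0$ that it fixes. So the six members of $\Omega$
outside $J_0$ are interchanged in pairs, each pair lying on a line
through $B$. No line contains three members of $\Omega$, by
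Lemma~\ref{geometry}(i). Hence these pairs give three secants, and the
four lines $BZ_i$ are tangents. Therefore $BZ_i\le Q_i$.
\end{proof}

\begin{lemma}\label{CB}
$C_G(B)\cong3\times\Aut(\SU_4(2))$.
\end{lemma}

\begin{proof}
Put $X=C_G(B)/B$. As $Z$ is the only conjugate of $Z$ in $ZB$, we have
$N_G(ZB)\le N_G(Z)$, and so $C_X(ZB/B)=C_C(B)/B\cong Y$. By
Lemmas~\ref{geometry}(ii) and \ref{signalJ}, the other hypotheses of
Theorem~\ref{Prince} hold. Since $B\le Q_2$, some element of
$Q_2\setminus J$ centralizes $B$. This element moves $Z$, by
Lemma~\ref{ten} applied to $Z_2$. So $ZB/B$ is not normal in $X$, and
$X\cong\Aut(\SU_4(2))$ or $\Sp_6(2)$.

The secants through $B$ give an $N_X(J/B)$-invariant set of three
points of $J/B$, so these points are generated by small elements. If
$X\cong\Sp_6(2)$, then by Lemma~\ref{facts}(iii) a secant is
centralized by an element of order $5$. The same is then true of
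$Z\langle\sigma\rangle$, and $C/O_{3,2}(C)\cong\Alt(5)$ has an element
of order $15$, a contradiction. Hence $X\cong\Aut(\SU_4(2))$. Finally
$B\times Y$ contains a Sylow $3$-subgroup of $C_G(B)$, so Gasch\"utz's
theorem applies.
\end{proof}

\section{The centralizer of $t$}

Put $K=C_G(t)$, $N=N_K(J_0)$ and $T=Q_+\langle\sigma\rangle$. Bars
denote images in $K/\langle t\rangle$. For $1\le i\le4$ let
$$A_i=J_0\cap Q_i,\qquad R_i=O_2(C_K(Z_i)).$$
Thus $A_i$ is the tangent at $Z_i$ in the plane $J_0$, and $R_1=R_-$.
For $i\ne j$, let $B_{ij}$ be the point $A_i\cap A_j$.

\begin{lemma}\label{plane}
\begin{enumerate}
\item $T\in\Syl_3(K)$, and $N$ controls $K$-fusion in $J_0$.
\item $N$ is transitive on $\{Z_1,\dots,Z_4\}$, and each element of
$T\setminus J_0$ permutes $Z_2$, $Z_3$, $Z_4$ cyclically.
\item $R_i=[R_i,J_0]\cong\Q(8)$, $Z(R_i)=\langle t\rangle$ and
$C_{J_0}(R_i)=A_i$.
\item The points of $A_i$ are $Z_i$ and the three points $B_{ij}$ with
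$j\ne i$. Exactly three points of $J_0$ lie on none of the $A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{inC}(ii), $T\in\Syl_3(C_K(Z))$. Since $Z(T)=Z$, it
follows that $T\in\Syl_3(K)$ and that $J_0$ is the only abelian
subgroup of index $3$ in $T$. This gives (i). The $Z_i$ are
$K$-conjugate by Lemma~\ref{geometry}(iv), so (ii) follows from (i)
and Lemma~\ref{ten}.

It now suffices to consider $i=1$. Part (iii) holds because $R_-$ is
centralized by $Q_+$ but not by $\sigma$. The three points of $A_1$
other than $Z_1$ are permuted transitively by $Q_+$, and $B_{12}$ is
one of them. So they are $B_{12}$, $B_{13}$ and $B_{14}$. The $A_i$
therefore cover $4+6$ of the $13$ points of $J_0$.
\end{proof}

Let $\mathcal B$ be the $K$-class containing $Q_+\setminus Z$. By
Lemma~\ref{plane}(ii), it contains the generators of all the $B_{ij}$.
For $d\in\mathcal B$ put $R_d=O_2(C_K(d))$.

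\begin{lemma}\label{Rd}
Let $d\in\mathcal B$.
\begin{enumerate}
\item $R_d\cong2^{1+4}_+$, $C_K(d)/R_d\cong3\times\Sym(3)\times\Sym(3)$
and $C_K(\langle d\rangle R_d)=\langle d,t\rangle$.
\item Let $U$ be a $3'$-subgroup of $C_K(d)$ normalized by a
$3$-subgroup $A$ of $C_K(d)$. Then $[U,A]\le R_d$, and $U\le R_d$ if
$|A|=27$.
\item If $\langle d\rangle=B_{ij}$, then $R_d=R_iR_j$ and
$[R_i,R_j]=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may suppose that $\langle d\rangle=B_{ij}$, so that $C_K(d)$
contains $J_0$, $R_i$ and $R_j$. By Lemmas~\ref{inC}(i) and \ref{CB},
$C_G(d)=\langle d\rangle\times E$ with $E\cong\Aut(\SU_4(2))$. Now
$t\in R_i'\le E'$ and $9$ divides $|C_E(t)|$. So (i) follows from
Lemma~\ref{facts}(v). Part (ii) holds because the Sylow $3$-subgroup
of $C_K(d)/R_d$ is normal and self-centralizing. In particular $R_i$
and $R_j$ lie in $R_d$, and they are distinct because $A_i\ne A_j$.
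As $2^{1+4}_+$ is the central product of its only two quaternion
subgroups, (iii) follows.
\end{proof}

Define
$$R=R_1R_2R_3R_4,\qquad H=N_K(R).$$
By Lemma~\ref{Rd}(iii), $R$ is extraspecial of order $2^9$, and
$\ov R$ is the direct product of the $\ov{R_i}$. By
Lemma~\ref{plane}, for $d\in J_0^\#$ we have
\begin{equation}\label{fix}
C_R(d)=
\begin{cases}
R_i&\text{if }\langle d\rangle=Z_i,\\
R_iR_j&\text{if }\langle d\rangle=B_{ij},\\
\langle t\rangle&\text{if }\langle d\rangle
\text{ is one of the other three points.}
\end{cases}
\end{equation}

\begin{lemma}\label{signalK}
Every $J_0$-invariant $3'$-subgroup of $K$ lies in $R$.
\end{lemma}

\begin{proof}
Such a subgroup $U$ is generated by the subgroups $C_U(A)$, where $A$
is a line of $J_0$. Given $A$, choose $i$ with $Z_i\not\le A$. Then
$A\cap A_i=B_{ij}$ for some $j$, and $C_U(A)\le R_iR_j$ by
Lemma~\ref{Rd}.
\end{proof}

\begin{lemma}\label{inH}
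$H$ contains $N$, each $N_K(Z_i)$ and each $C_K(B_{ij})$.
\end{lemma}

\begin{proof}
As $N$ permutes the $R_i$, we have $N\le H$. By Lemma~\ref{Rd} and the
Frattini argument, $C_K(B_{ij})\le R_iR_jN\le H$.

Let $d\in Q_+\setminus Z$. Then $|C_R(d)|=2^5$. This follows from
\eqref{fix} if $d\in J_0$, and otherwise from the fact that $d$
centralizes $R_1$ and permutes $R_2$, $R_3$, $R_4$ cyclically. Since
$d$ is $Y$-conjugate into $B_{12}$ and $Y$ normalizes $R_1$, we have
$R_1\le R_d$. Coprime action and Lemma~\ref{Rd}(ii) now give
$$C_R(d)=R_1[C_R(d),Z]\le R_d.$$
Comparing orders, we get $R_d\le R$. Hence
$R=\langle R_d\mid d\in Q_+\setminus Z\rangle$. As $N_K(Z)$ normalizes
$Q_+=C_Q(t)$, it normalizes $R$. Conjugation by $N$ completes the
proof.
\end{proof}

\begin{lemma}\label{HR}
$H/R\cong\Aut(\SU_4(2))$ or $\Sp_6(2)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{inC}(ii) and \ref{inH}, the centralizer of $ZR/R$ in
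$H/R$ is isomorphic to $C_K(Z)/R_1\cong Y$. The other hypotheses of
Theorem~\ref{Prince} hold by Lemmas~\ref{geometry}(ii),
\ref{signalK} and \ref{inH}. As $Z_1$ and $Z_2$ are conjugate in $H$,
the subgroup $ZR/R$ is not normal in $H/R$.
\end{proof}

\begin{lemma}\label{unique}
Let $d\in H$ have order $3$.
\begin{enumerate}
\item $d$ is $H$-conjugate into $J_0$. Consequently $|C_R(d)|\le2^5$,
and $C_K(R)=\langle t\rangle$.
\item If $C_R(d)\ne\langle t\rangle$, then $R$ is the only
$K$-conjugate of $R$ normalized by $d$. Consequently $N_K(P)\le H$
whenever $d\in P\le H$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $d\in T$. Then $d\in J_0\cup Q_+$ by Lemma~\ref{J}(ii),
and every element of $Q_+$ is $Y$-conjugate into $J_0$. So \eqref{fix}
gives $|C_R(d)|\le2^5$. Hence $C_K(R)$ is a $3'$-group, and it lies in
$R$ by Lemma~\ref{signalK}. This proves (i).

In (ii) we have $C_K(d)\le H$, by (i), \eqref{fix} and
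Lemma~\ref{inH}. Suppose that $d\in H^g$ with $g\in K$. Then $d$ and
$d^{g^{-1}}$ are both $H$-conjugate into $J_0$. By
Lemma~\ref{plane}(i), $d^{g^{-1}}=d^h$ for some $h\in H$. So
$hg\in C_K(d)$, and $g\in H$.
\end{proof}

The next lemma contains all that we need about the action of $H/R$ on
$\ov R$.

\begin{lemma}\label{action}
\begin{enumerate}
\item The small elements of $H/R$, and its elements of order $5$, are
fixed-point-free on $\ov R$.
\item Every element of $R$ is centralized by an element of order $3$
in $H$, and is $H$-conjugate into $R_1R_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{fix}, exactly three points of $J_0R/R$ are fixed-point-free
on $\ov R$, so these form the orbit of length $3$ in
Lemma~\ref{facts}. Take the subgroup $\Alt(5)$ of
Lemma~\ref{facts}(i), which contains a Sylow $5$-subgroup of $H/R$.
The only irreducible $\GF(2)\Alt(5)$-module on which elements of order
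$3$ are fixed-point-free is the natural $\SL_2(4)$-module, and there
the elements of order $5$ are also fixed-point-free. This proves (i).

So each $H$-orbit on $\ov R^{\#}$ has length divisible by $5$. As
$5\cdot81>255$, the length is not divisible by $|H|_3=81$. Hence each
element of $\ov R$, and so each element of $R$, is centralized by an
element of order $3$. The rest follows from Lemma~\ref{unique}(i),
\eqref{fix} and Lemma~\ref{plane}(ii).
\end{proof}

\begin{lemma}\label{strong}
$R$ is strongly closed, and every $2$-subgroup of $K$ containing $R$
lies in $H$.
\end{lemma}

\begin{proof}
We verify the hypothesis of Lemma~\ref{four}. Let $g\in K$ and
$y\in(R^g\cap H)\setminus R$, so that $\ov y$ is an involution.

We first show that $C_H(y)$ is a $3'$-group. Let
$P\in\Syl_3(C_{H^g}(y))$. By Lemmas~\ref{action}(ii) and
\ref{unique}(ii), $P\ne1$ and $N_K(P)\le H^g$. So
$P\in\Syl_3(C_K(y))$. If $d\in C_H(y)$ has order $3$, then $d\in P^c$
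for some $c\in C_K(y)$. Now $d$ normalizes both $R^{gc}$ and $R$, and
centralizes $y\in R^{gc}\setminus\langle t\rangle$.
Lemma~\ref{unique}(ii) gives $R^{gc}=R$, although $y\notin R$. This
proves the assertion.

An involution $s$ of $H/R$ which inverts a small element $e$ has
$|C_{\ov R}(s)|\le2^4$, because
$C_{\ov R}(s)\cap C_{\ov R}(s^e)\le C_{\ov R}(e)=1$. Suppose that $yR$
is such an involution. Then $C_{\ov R}(y)=[\ov R,y]$, so all
involutions in $\ov R\ov y$ are conjugate under $\ov R$. Hence
$C_{\ov H}(\ov y)$ maps onto $C_{H/R}(yR)$. By Lemma~\ref{facts}(ii),
$3$ then divides $|C_H(y)|$, a contradiction. So $yR$ inverts no small
element.

Next consider $u\in N$. It centralizes $Z_1$ and $Z_2$, and hence
$R_1$ and $R_2$, by Lemmas~\ref{inC}(ii) and \ref{plane}(ii). It
inverts $T/J_0$, and hence interchanges $R_3$ and $R_4$. Thus
$$C_{\ov R}(u)=\ov{R_1R_2}\times[\ov R,u]$$
has order $2^6$, and $uR$ is also an involution which inverts no small
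element. By Lemma~\ref{facts}(ii) we may conjugate in $H$ to arrange
that $y\in Ru$. Then $\ov y\in C_{\ov R}(u)\ov u$, and after
conjugating by an element of $R$ we have $y=w_1w_2u$ with
$w_i\in R_i$. Since $y$ centralizes neither $Z_1$ nor $Z_2$, both
$w_1$ and $w_2$ have order $4$. Therefore $y^2=w_1^2w_2^2=1$, and $y$
centralizes $w_1$, as required.
\end{proof}

\begin{lemma}\label{transfer}
Every element of odd order in $C_K(R_3R_4)$ lies in $H$.
\end{lemma}

\begin{proof}
Put $X=C_K(R_3R_4)$, $D=B_{34}$ and $R_0=R\cap X=R_1R_2$. By
Lemma~\ref{Rd}, $C_X(D)=D\langle t\rangle$, and so $D\in\Syl_3(X)$. By
Lemma~\ref{unique}(ii), $N_X(D)\le H$. As $C_K(R)=\langle t\rangle$,
the group $(X\cap H)/R_0$ embeds in $\Out(R_0)\cong\Sym(3)\wr2$, whose
Sylow $3$-subgroup is normal. Hence $X\cap H=R_0N_X(D)$. Moreover
$X\cap H$ contains a Sylow $2$-subgroup of $X$. For if
$R_0\le P\in\Syl_2(X)$, then $PR_3R_4$ is a $2$-group containing $R$,
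and Lemma~\ref{strong} applies.

Suppose that $D$ is inverted by a $2$-element $s$ of $O^2(X)$. Then
$s^2\in\langle t\rangle$, $s\in H\setminus R$ and
$R_0\langle s\rangle\in\Syl_2(X)$. By Thompson's transfer lemma in
$\ov X$, the element $s$ has a conjugate in $R_0$. This contradicts
Lemma~\ref{strong}.

So $D$ is central in its normalizer in $O^2(X)$, and Burnside's
transfer theorem gives $O^2(X)=UD$ with $U=O_{3'}(O^2(X))$. As $J_0$
normalizes $X$, Lemma~\ref{signalK} gives $U\le R$. Thus
$O^2(X)\le H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $H\ne K$. By Lemma~\ref{strong}, one of the alternatives
of Lemma~\ref{dihedral} holds. The first is excluded by
Lemma~\ref{unique}(i). For $w\in R$, Lemma~\ref{action}(ii) shows that
$C_R(w)$ contains an $H$-conjugate of $R_3R_4$, so the second is
excluded by Lemma~\ref{transfer}. Therefore $K=H$.

By Lemmas~\ref{CB} and \ref{facts}(iv), some involution of $C_G(B)$
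centralizes both a plane of $J$ and an element of order $15$. This
involution is conjugate to $t$, by Lemma~\ref{geometry}(iii) and (iv).
So $K$ has an element of order $15$, and Lemmas~\ref{HR} and
\ref{facts}(iii) give $K/R\cong\Sp_6(2)$. In particular $R=O_2(K)$. By
Lemma~\ref{action}(i), the elements of order $5$ in $K$ are
fixed-point-free on $R/Z(R)$.

The group $O_{2'}(G)\cap C$ has trivial image in
$C/O_{3,2}(C)\cong\Alt(5)$, so $\sigma\notin O_{2'}(G)$. As
$\langle\sigma\rangle$ is conjugate to $Z=Z(S)$, it follows that
$O_{2'}(G)\cap S=1$. Hence $O_{2'}(G)=1$ by Lemma~\ref{signalJ}. Since
$Z(G)\le C_C(Q)=Z$, we also have $Z(G)=1$. Theorem~\ref{Smith} now
shows that $G\cong\Co_2$.
\end{proof}

\end{document}
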